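\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\title{Scalar curvature and volume entropy of hyperbolic 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kazaras, Song and Xu proved that on a closed hyperbolic $3$-manifold, metrics with scalar curvature at least $-6$ can have arbitrarily large volume entropy, and can have entropy above $2$ while being arbitrarily $C^0$-close to the hyperbolic metric. We give a short, self-contained proof of both statements. It uses one construction, governed by a linear differential inequality in the plane, and one inclusion of balls.
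\end{abstract}

The volume entropy of a closed Riemannian manifold $(M,g)$ is the exponential growth rate
\[
h(g)=\lim_{r\to\infty}\frac1r\log\Vol_g B_g(o,r)
\]
of balls in the universal cover. The limit exists and does not depend on the center $o$ \cite{Man79}. A hyperbolic metric $g_0$ in dimension $3$ has scalar curvature $R_{g_0}=-6$ and entropy $h(g_0)=2$, and by volume comparison every metric with $\Ric_g\geq-2g$ has $h(g)\leq2$. I.~Agol, P.~Storm and W.~Thurston proposed that the trace of this hypothesis should be enough \cite[Conjecture 12.2]{AST07}.

\begin{conj}\label{AST}
On a closed $3$-manifold, $R_g\geq-6$ implies $h(g)\leq2$.
\end{conj}

Combined with the entropy inequality of G.~Besson, G.~Courtois and S.~Gallot \cite{BCG95}, this would have shown without Ricci flow that $g_0$ has the least volume among metrics with $R_g\geq-6$. However, D.~Kazaras, A.~Song and K.~Xu disproved the conjecture in two ways.

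\begin{theorem}[\cite{KSX}]\label{main}
Every closed hyperbolic $3$-manifold $(M,g_0)$ carries smooth metrics $g$ with $R_g\geq-6$ and $h(g)>2$. Moreover:

(A) the entropies of these metrics are unbounded;

(B) every $C^0$-neighborhood of $g_0$ contains such a metric.
\end{theorem}

The purpose of this note is to give an elementary proof of Theorem \ref{main}. Both parts come from the following quantitative statement, by taking $\mu$ large for (A) and $\lambda$ close to $1$ for (B).

\begin{theorem}\label{quant}
Let $(M,g_0)$ be a closed hyperbolic $3$-manifold, and let $1<\mu<\lambda$. There is a smooth metric $g$ on $M$ with
\[
R_g\geq-6,\qquad \lambda^{-2}g_0\leq g\leq\lambda^5g_0,\qquad h(g)>2\mu.
\]
\end{theorem}

The range of $\mu$ cannot be enlarged. Indeed, $g\geq\lambda^{-2}g_0$ gives $B_g(o,r)\subset B_{g_0}(o,\lambda r)$, and hence $h(g)\leq2\lambda$.

\vspace{12pt}

\textbf{Overview of proof:}
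In Section \ref{sec:draw} we shorten any finite family of geodesic segments by a factor close to $\lambda$, at an arbitrarily small cost in scalar curvature. Near a segment we write $g_0=dt^2+e^{2t}|dz|^2$ with $z\in\RR^2$, and replace it by
\[
w^{-2}dt^2+w^4e^{2t}|dz|^2,\qquad 1\leq w\leq\lambda.
\]
With these exponents, the $z$-derivatives of $w$ enter the scalar curvature only through the Euclidean Laplacian $\Delta w$. A regularized Green's function then supplies a suitable $w$.

In Section \ref{sec:entropy} we apply this to all geodesic loops at one point up to a large length. Every long geodesic in the universal cover is followed by a chain of lifts of these loops. So all large distances shrink by a factor close to $\lambda$, and the entropy grows by the same factor.

\vspace{12pt}

\textbf{Related work and questions:}
Deformations that shorten a curve while almost preserving a lower bound on scalar curvature are called \emph{drawstrings}. They are due to Kazaras and Xu \cite{KX23} in dimension $3$, after work of M.-C.~Lee, A.~Naber and R.~Neumayer \cite{LNN23} in higher dimensions. The proof in \cite{KSX} places one drawstring on a closed geodesic, using two coupled radial functions that depend on four parameters. It then derives (A) from the ping-pong lemma and a collar inequality \cite{BM23}. It derives (B) by passing to a limit of distance functions and applying a comparison theorem of Song \cite{S}, which rests on the equidistribution of geodesic spheres. None of these ingredients is needed here. Apart from elementary hyperbolic geometry, we use only the Gauss equation and the variation formula for mean curvature.

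The idea of shortening many curves at once is due to Lee and P.~Topping \cite{LT22}. Kazaras and Xu \cite[\S1.3.2]{KX25} carried it out in dimension $3$, approximating the distance function of any smaller conformal metric. Large entropy could also be deduced from their result, but it depends on their general drawstring theorem, whose proof is a long moving frame computation. We do not use it.

We also claim no priority for the form of the metric. For $w$ independent of $t$, the passage from $g_\Sigma+w^2dt^2$ to $w^4g_\Sigma+w^{-2}dt^2$ is H.~Buchdahl's reciprocal transformation of static metrics \cite{Buc54}. The resulting metrics belong to the class of warped products in \cite{KX23}, and the radial functions used there are motivated heuristically in \cite{KX25} by a ``conformal inversion''. Warping factors modeled on a Green's function appear in \cite{STW24}. Our contribution is to reduce the whole construction to the linear inequality of Lemma \ref{profile}. This inequality also lets a drawstring have ends, so the segments may cross freely. The entropy estimate is then the classical \v{S}varc--Milnor argument \cite{Mil68}.

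X.~Wang and B.~Zhu \cite{WZ26} recently proved that Conjecture \ref{AST} does hold in a $C^\infty$-neighborhood of $g_0$, so the topology in (B) cannot be replaced by the smooth one. Our metrics shed no light on the question, raised in \cite{KSX}, of whether the conjecture holds for negatively curved metrics.

\section{Drawstrings along geodesic segments}\label{sec:draw}

\begin{theorem}\label{draw}
Let $\gamma_1,\dots,\gamma_m$ be compact geodesic segments in a closed hyperbolic $3$-manifold $(M,g_0)$, which may meet themselves and each other. Given $1<\nu<\lambda$ and $\epsilon>0$, there is a smooth metric $g$ on $M$ such that:

(i) $\lambda^{-2}g_0\leq g\leq\lambda^4g_0$,

(ii) $\length_g(\gamma_i)\leq\nu^{-1}\length_{g_0}(\gamma_i)$ for every $i$,

(iii) $R_g\geq-6-\epsilon$.
\end{theorem}

\noindent\textbf{Proof overview:} We reduce to a single embedded arc and take $w=1+\chi(t)\phi(z)$, where $\chi$ is a fixed bump function along the arc. The resulting loss of scalar curvature is at most a fixed multiple of $\phi$. We compensate for it with $-\Delta\phi$, using the following lemma.

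\begin{lemma}\label{profile}
For any $K,\delta,\rho>0$ there is a smooth function $\phi:\RR^2\to[0,1]$, supported in $\{|z|<\rho\}$, with $\phi(0)=1$ and
\[
\Delta\phi+K\phi\leq\delta.
\]
\end{lemma}

\begin{proof}
We may assume $\rho\leq\frac14$. Fix a smooth $\eta:\RR^2\to[0,1]$ that is supported in $\{|z|<\rho\}$ and equals $1$ on $\{|z|\leq\rho/2\}$. For $0<s<\frac14$ put
\[
q=\sqrt{|z|^2+s^2},\qquad G_s=\log(1/q)-q.
\]
For $|z|\leq\rho$ we have $s\leq q<\frac12$, so $0<G_s\leq G_s(0)$. Since $\Delta\log q=2s^2/q^4$ and $\Delta q=1/q+s^2/q^3$,
\[
\Delta G_s+KG_s\leq K\log(1/q)-1/q\leq K\log K.
\]
On the annulus $\rho/2\leq|z|\leq\rho$, the functions $\eta G_s$ are bounded in $C^2$ uniformly in $s$. Thus $(\Delta+K)(\eta G_s)\leq C$ on $\RR^2$, with $C$ independent of $s$. As $s\to0$ we have $G_s(0)\to\infty$, so $\phi=\eta G_s/G_s(0)$ works for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{draw}]
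\emph{Reduction to one arc.} Cut the $\gamma_i$ into finitely many pieces shorter than the injectivity radius. Two such pieces are disjoint or meet in a point or a subsegment. Cut again at all endpoints of the pieces and of their pairwise intersections. This makes $\bigcup\gamma_i$ a finite graph whose edges are embedded geodesic arcs meeting only at endpoints, and each $\gamma_i$ is a concatenation of edges.

For an edge $\sigma$, let $U_\sigma$ be the set of points strictly closer to $\sigma$ than to every other edge. These open sets are pairwise disjoint, and $U_\sigma$ contains the interior of $\sigma$ and misses the other edges. It therefore suffices to obtain (i)--(iii) for one edge $\sigma$, changing $g_0$ only on a compact subset of $U_\sigma$.

\vspace{6pt}
\emph{The metric.} Let $\ell$ be the length of $\sigma$. Write the universal cover as $\HH^3=\RR\times\RR^2$, with $g_0=dt^2+e^{2t}|dz|^2$, so that $[0,\ell]\times\{0\}$ is a lift of $\sigma$. Since $\nu<\lambda$, we can fix $0<a<b<\ell$ and a smooth $\chi:\RR\to[0,\lambda-1]$, positive exactly on $(a,b)$, such that
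\begin{equation}\label{eq:chi}
\int_0^\ell\frac{dt}{1+\chi(t)}\leq\frac{\ell}{\nu}.
\end{equation}
Fix $\rho>0$ so small that a neighborhood of the cylinder $Z=[a,b]\times\{|z|\leq\rho\}$ embeds in $U_\sigma$. Let $\phi$ be given by Lemma \ref{profile}, with $K$ and $\delta$ to be chosen below, and set
\begin{equation}\label{eq:metric}
g=w^{-2}dt^2+w^4e^{2t}|dz|^2,\qquad w=1+\chi(t)\phi(z).
\end{equation}
The smooth function $w-1$ is supported in $Z$, so $g$ extends by $g_0$ to a smooth metric on $M$. Property (i) holds because $1\leq w\leq\lambda$. The $g$-length of $\sigma$ is the integral in \eqref{eq:chi}, which gives (ii).

\vspace{6pt}
\emph{The scalar curvature.} We check at the end of this section that
\begin{equation}\label{eq:scal}
R_g=-2e^{-2t}w^{-5}\Delta w-6(w+2w_t)^2-4w(w_t+2w_{tt}),
\end{equation}
where $\Delta$ is the Euclidean Laplacian in $z$. Expanding the last two terms and using $1\leq w\leq\lambda$ and $0\leq\phi\leq1$, we get
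\begin{equation}\label{eq:lower}
R_g+6\geq-2e^{-2t}w^{-5}\chi\,\Delta\phi-F\phi,
\end{equation}
where
\[
F(t)=6(\lambda+1)\chi+28\lambda|\chi'|+24(\chi')^2+8\lambda|\chi''|.
\]
The function $F$ is continuous, vanishes outside $(a,b)$, and does not depend on $\phi$. Hence $\{F\geq\epsilon/2\}$ is a compact subset of $(a,b)$, and $\chi$ has a positive lower bound on it. With $c=2e^{-2\ell}\lambda^{-5}$, we can therefore choose $K>0$ such that
\[
F\leq cK\chi+\epsilon/2\qquad\text{on }\RR.
\]
Take $\delta=\epsilon/(4\lambda)$. On $Z$ we have $c\leq2e^{-2t}w^{-5}\leq2$ and $-\Delta\phi\geq K\phi-\delta$, so \eqref{eq:lower} yields
\[
R_g+6\geq(cK\chi-F)\phi-2\lambda\delta\geq-\epsilon.
\]
This is (iii).
\end{proof}

\begin{proof}[Proof of \eqref{eq:scal}]
Let $\Sigma$ be a level surface of $t$. Its induced metric is $w^4e^{2t}|dz|^2$, and its unit normal is $\mathbf n=N^{-1}\partial_t$ with $N=1/w$. Write $A$ and $H$ for its second fundamental form and mean curvature. The Gauss equation and the variation formula for $H$ read
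\begin{align*}
R_\Sigma&=R_g-2\Ric(\mathbf n,\mathbf n)+H^2-|A|^2,\\
H_t&=-\Delta_\Sigma N-\big(|A|^2+\Ric(\mathbf n,\mathbf n)\big)N.
\end{align*}
Eliminating $\Ric(\mathbf n,\mathbf n)$ gives
\[
R_g=\big(R_\Sigma-2N^{-1}\Delta_\Sigma N\big)-\big(H^2+|A|^2+2N^{-1}H_t\big).
\]
Since $\Sigma$ is conformal to the Euclidean plane, the first bracket is
\[
e^{-2t}w^{-4}\big(-4\Delta\log w-2w\Delta(1/w)\big)=-2e^{-2t}w^{-5}\Delta w;
\]
the terms $\pm4|\nabla w|^2/w^2$ cancel. Both principal curvatures of $\Sigma$ equal $\kappa=w\,\partial_t\log(w^2e^t)=w+2w_t$, so the second bracket is $6\kappa^2+4w\kappa_t$.
\end{proof}

\section{Volume entropy from finitely many loops}\label{sec:entropy}

Fix $p\in M$ and a lift $o\in\HH^3$, and let $D=\diam(M,g_0)$. For $L>0$, let $\mathcal S_L$ be the set of $g_0$-geodesic loops at $p$ of length at most $L+2D$. This set is finite, because the lifts of $p$ form a discrete subset of $\HH^3$. Below, distances and closed balls are taken in the universal cover.

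\subsection{A lower bound for the entropy}

\begin{lemma}\label{entropy}
Let $\nu>0$, and let $g$ be a metric on $M$ with $\length_g(\gamma)\leq\nu^{-1}\length_{g_0}(\gamma)$ for all $\gamma\in\mathcal S_L$. Then
\[
h(g)\geq\frac{2\nu L}{L+2D}.
\]
\end{lemma}

\begin{proof}
Choose $C$ with $C^{-2}g_0\leq g\leq C^2g_0$. Let $k\geq1$ be an integer and let $x\in B_{g_0}(o,kL)$. Divide the hyperbolic geodesic from $o$ to $x$ into $k$ equal parts by points $o=x_0,x_1,\dots,x_k=x$. Choose lifts $o_j$ of $p$ with $d_{g_0}(o_j,x_j)\leq D$ and $o_0=o$. The hyperbolic segment from $o_{j-1}$ to $o_j$ has length at most $L+2D$, so it projects to a loop in $\mathcal S_L$. Therefore
\[
d_g(o,x)\leq r_k:=\frac{k(L+2D)}{\nu}+CD.
\]
This shows that $B_{g_0}(o,kL)\subset B_g(o,r_k)$, and so
\[
\Vol_gB_g(o,r_k)\geq C^{-3}\Vol_{g_0}B_{g_0}(o,kL)=C^{-3}\pi\big(\sinh(2kL)-2kL\big).
\]
Take logarithms, divide by $r_k$, and let $k\to\infty$.
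\end{proof}

\subsection{Both families of examples}

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $\nu\in(\mu,\lambda)$. Choose $L$ so large, and $\tau\in(1,\lambda)$ so close to $1$, that
\[
\tau^{-1/2}\,\frac{\nu L}{L+2D}>\mu.
\]
Apply Theorem \ref{draw} to the loops in $\mathcal S_L$ with $\epsilon=6(\tau-1)$. This gives a metric $g'$ with $R_{g'}\geq-6\tau$. Then $g=\tau g'$ satisfies $R_g\geq-6$ and $\lambda^{-2}g_0\leq g\leq\lambda^5g_0$. By Lemma \ref{entropy}, $h(g)=\tau^{-1/2}h(g')>2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{quant} with $\mu=\sqrt\lambda$. For each $\lambda>1$ we obtain a metric $g_\lambda$ with $R_{g_\lambda}\geq-6$ and $h(g_\lambda)>2\sqrt\lambda>2$. As $\lambda\to\infty$ the entropy tends to infinity, which proves (A). As $\lambda\to1$ the bounds $\lambda^{-2}g_0\leq g_\lambda\leq\lambda^5g_0$ force $g_\lambda\to g_0$ in $C^0$, which proves (B).
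\end{proof}

\begin{thebibliography}{STW24}

\bibitem[AST07]{AST07} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. 20 (2007), 1053--1077.

\bibitem[BCG95]{BCG95} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[BM23]{BM23} F.~Balacheff and L.~Merlin, \emph{A curvature-free $\log(2k-1)$ theorem}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem[Buc54]{Buc54} H.~A.~Buchdahl, \emph{Reciprocal static solutions of the equations $G_{\mu\nu}=0$}, Quart. J. Math. Oxford 5 (1954), 116--119.

\bibitem[KSX23]{KSX} D.~Kazaras, A.~Song and K.~Xu, \emph{Scalar curvature and volume entropy of hyperbolic 3-manifolds}, arXiv:2312.00138.

\bibitem[KX23]{KX23} D.~Kazaras and K.~Xu, \emph{Drawstrings and flexibility in the Geroch conjecture}, arXiv:2309.03756.

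\bibitem[KX25]{KX25} D.~Kazaras and K.~Xu, \emph{Codimension 2 drawstrings with scalar curvature lower bounds}, arXiv:2501.09149.

\bibitem[LNN23]{LNN23} M.-C.~Lee, A.~Naber and R.~Neumayer, \emph{$d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, Geom. Topol. 27 (2023), 227--350.

\bibitem[LT22]{LT22} M.-C.~Lee and P.~M.~Topping, \emph{Metric limits of manifolds with positive scalar curvature}, arXiv:2203.01223.

\bibitem[Man79]{Man79} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. 110 (1979), 567--573.

\bibitem[Mil68]{Mil68} J.~Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. 2 (1968), 1--7.

\bibitem[Son23]{S} A.~Song, \emph{Entropy and stability of hyperbolic manifolds}, arXiv preprint, 2023.

\bibitem[STW24]{STW24} C.~Sormani, W.~Tian and C.~Wang, \emph{An extreme limit with nonnegative scalar curvature}, Nonlinear Anal. 239 (2024).

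\bibitem[WZ26]{WZ26} X.~Wang and B.~Zhu, \emph{Volume entropy and scalar curvature near a hyperbolic metric}, arXiv:2610.06466.

\end{thebibliography}

\end{document}
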